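\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue,hyperfootnotes=false]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\kb}{\overline{k}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\title{A short proof that Siegel modular varieties\\ give asymptotically good codes}
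\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Maeda proved that Siegel modular forms of genus $g\ge2$ and weight
$w\ge g+1$, evaluated at the superspecial points of a congruence tower,
give asymptotically good codes when the characteristic $p$ is large.
We give a short proof of this theorem.
The matrix entries of Verschiebung are modular forms of weight $O(p)$
which cut out the superspecial points. B\'ezout's theorem then shows
that evaluation is injective and that the relative minimum distance
is $1-O(w/p)$. The rate follows from the Riemann--Roch theorem, without
the trace formula, and the argument also covers towers at the prime $2$.
By a separate argument, we show that $p>w+1$ suffices in every genus.
\end{abstract}

\section{Introduction}
\begingroup
\renewcommand\thefootnote{}
\footnotetext{\textit{2020 Mathematics Subject Classification.}
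94B27, 11F46, 14G35.\newline
\textit{Keywords.} Algebraic geometry codes, Siegel modular forms,
superspecial points, B\'ezout's theorem.}
\endgroup

The two basic estimates for a code on an algebraic curve come from a
count of zeros and from the Riemann--Roch theorem.
On the modular curves of Tsfasman, Vl\u{a}du\c{t}, and Zink \cite{TVZ},
the supersingular points form the divisor of a form of weight $p-1$.
A nonzero form of weight $w$ therefore vanishes at a proportion at most
$w/(p-1)$ of them, whatever the level.
Maeda \cite{Maeda} recently obtained asymptotically good codes from
Siegel modular varieties of every genus, with superspecial points in
place of supersingular points.

In this paper, we show that the two arguments for curves extend
directly to Maeda's codes. The key observation concerns orders of
magnitude. On a Siegel modular variety of dimension $d$, the number of
superspecial points is of order $p^d$ times the volume, while these
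points are defined by equations of weight $O(p)$.
The divisor of a form of weight $w$ can thus contain only a proportion
$O(w/p)$ of them.

\subsection{Main results}

We follow the notation of \cite{Maeda}. Throughout, $g\ge2$ and
$d=g(g+1)/2$; the primes $p\ge5$ and $\ell$ are distinct, and neither
divides the integer $N\ge3$. Let $k=\F_{p^{2a}}$, where $a$ is the least
positive integer with $p^a\equiv\pm1\pmod N$, and choose a primitive
$N$th root of unity in $k$.
For $r\ge1$, the $k$-scheme $X_{g,r}$ classifies principally polarized
abelian varieties $A$ of dimension $g$, together with a full symplectic
level $N$ structure and a Lagrangian direct summand of $A[\ell^r]$.
Denote the number of its geometric superspecial points by $n_{g,r}$.
All of them are $k$-rational (Lemma~\ref{lem:field}).

Let $\omega=\det\E$ be the determinant of the Hodge bundle on a smooth
projective toroidal compactification $\overline X_{g,r}$.
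After trivializing $\omega$ at the superspecial points, we obtain the
evaluation map and the code
\[
 \ev:M_{g,r,w}=H^0(\overline X_{g,r},\omega^w)\to k^{n_{g,r}},
 \qquad C_{g,r,w}=\ev(M_{g,r,w}).
\]
The \textit{minimum distance} $d_{\min}(C)$ of a nonzero code $C$ is the
least number of nonzero coordinates of a nonzero word.
The family $(C_{g,r,w})_{r\ge1}$ is \textit{asymptotically good} if
$n_{g,r}\to\infty$ and both the dimension and the minimum distance are
eventually at least a positive constant times $n_{g,r}$. Put
\[
 Q_g(p)=\prod_{j=1}^g\bigl(p^j+(-1)^j\bigr),\qquad
 R_{g,w}(p)=\frac1{Q_g(p)}
 \prod_{1\le i\le j\le g}\frac{2w-i-j}{2g+2-i-j}.
\]

\begin{theorem}\label{thm:main}
There is a constant $B_g\ge1$, depending only on $g$, with the following
property. Let $w\ge g+1$ and $p>B_gw+1$. Then, for all $N$ and $\ell$ as
above, evaluation is injective at every level,
\begin{equation}\label{eq:distance}
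 \frac{d_{\min}(C_{g,r,w})}{n_{g,r}}\ge1-\frac{B_gw}{p-1}>0
\end{equation}
whenever $C_{g,r,w}\ne0$, and
\begin{equation}\label{eq:rate}
 \liminf_{r\to\infty}\frac{\dim_kC_{g,r,w}}{n_{g,r}}\ge R_{g,w}(p)>0.
\end{equation}
The codes $C_{g,r,w}$ form an asymptotically good family over $k$.
\end{theorem}

This contains the main theorem of \cite[Theorem~1.1]{Maeda}, with
$p_0(g,N,w)=B_gw+1$. It is somewhat stronger: $\ell=2$ is allowed in
every genus, the constants do not depend on $N$, and the distance
bound tends to $1$ as $p\to\infty$.

The threshold obtained in \cite{Maeda} is $w+1$ for $g=2$, and involves
constants that are not computed for $g\ge3$. Our second result, which is
not needed for Theorem~\ref{thm:main}, gives the threshold $w+1$ in
every genus. Put $\kappa_g=\prod_{1\le i\le j\le g}2/(i+j)$.

\begin{theorem}\label{thm:explicit}
Let $0\le w<p-1$. Evaluation is injective at every level, and
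\[
 \frac{d_{\min}(C_{g,r,w})}{n_{g,r}}\ge
 \kappa_g\,\frac{(p-1-w)^d}{Q_g(p)}
\]
whenever $C_{g,r,w}\ne0$. If moreover $w\ge g+1$, then \eqref{eq:rate}
holds and the family is asymptotically good.
\end{theorem}

The range of weights cannot be extended to $w=p-1$, since the Hasse
invariant lies in the kernel of evaluation.

\subsection{Related work}

The construction and the statement that we reprove are due to Maeda.
In \cite{Maeda}, injectivity is deduced from the geometry of the
supersingular locus in genus two and the density of Hecke orbits in
central leaves \cite{DvH}. The distance is bounded by induction over
the strata of the Hodge flag space, using their normality, an
irreducibility criterion, and the Pieri formula \cite{EvdG}; genus two
is treated separately. The rate rests on the limit multiplicity theorem
of Finis and Lapid \cite{FL}, which is proved with Arthur's trace
formula, and on Wakatsuki's dimension formula \cite{Wakatsuki}.
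Our proof of Theorem~\ref{thm:main} uses none of these results.
We do not reprove the other results of \cite{Maeda}: the description of
the kernel in weights $p-1$, $p$, and $p+1$, and the sharper numerical
bounds and local recovery for $g=2,3$.

Bounding the minimum distance by means of equations for the evaluation
points is a known method. It underlies Hansen's bound by Seshadri
constants \cite{Hansen} and the interpolating linear systems of
Couvreur, Lebacque, and Perret \cite[Section~1.3]{CLP}, who also note
that such bounds lift to finite covers. Lemma~\ref{lem:bezout} is a
variant of these bounds. The description of the superspecial locus by
the vanishing of Verschiebung is also well known \cite{Oort,vdG}.
Our contribution is to combine the two with the mass formula.

Euler characteristics were used to study limit multiplicities by Rohlfs
and Speh \cite{RS} and Savin \cite{Savin}. Mumford \cite{Mumford}
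estimated dimensions of spaces of cusp forms by Riemann--Roch and
proportionality. We treat the boundary terms by the residue formula of
Ohtsuki \cite{Ohtsuki} and Esnault--Viehweg \cite{EV}; see \cite{Kafkas}
for a related use of it for finite group actions on surfaces.
The proof of Theorem~\ref{thm:explicit} borrows from \cite{Maeda} the
idea of restricting to Hecke translates of products. It is also related
to the restriction technique of Poor and Yuen \cite{PY} and to distance
bounds from products of codes \cite{vLW}.

\subsection{Outline of the proofs}

Twists of $\E$ and $\E^\vee$ by a fixed power $\omega^b$ are globally
generated, uniformly in $p$ and the level. The entries of Verschiebung
$\E\to\E^{(p)}$ with respect to the generators are forms of weight
$b(p+1)$. We cut the divisor of a nonzero form successively by $d-1$ of
these entries and compare the resulting degree with the number of
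superspecial points. This gives injectivity and \eqref{eq:distance}
at the same time.

For \eqref{eq:rate}, we push the structure sheaf of each cover down to
level $N$ and apply Riemann--Roch there. The eigenvalues of the local
monodromies become equidistributed as $r\to\infty$. In the limit, the
Chern character of the direct image cancels the boundary factor of the
Todd class, leaving the Hilbert polynomial of the Lagrangian
Grassmannian.

\subsection{Organization of the paper}

Section~\ref{sec:levels} collects standard facts.
Section~\ref{sec:distance} bounds the number of zeros, and
Section~\ref{sec:growth} estimates dimensions and completes the proof of
Theorem~\ref{thm:main}. Theorem~\ref{thm:explicit} is proved in
Section~\ref{sec:explicit}.

\medskip
\noindent\textbf{Notation.}
We put $\lambda=c_1(\omega)$ and identify classes of top degree with
their degrees. A superscript $(p)$ denotes pullback by absolute
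Frobenius. We write $\LG$ for the Grassmannian of Lagrangian subspaces
of the standard symplectic space of rank $2g$, and $S$ for its
tautological subbundle.

\section{Levels, compactifications, and the mass formula}\label{sec:levels}

\subsection{Compactification and proportionality}

For $M\ge3$, let $\A_M$ be the Siegel moduli scheme of genus $g$ and
full symplectic level $M$ over $\Z[1/M,\zeta_M]$, and let
$\overline\A_M$ be a smooth projective toroidal compactification whose
boundary $\Delta$ has simple normal crossings.
We use the following facts from \cite[Chapters~IV and~V]{FC} and
\cite{Lan}. The geometric fibers are irreducible of dimension $d$.
The line bundle $\omega$ is ample on $\A_M$, and it is nef and big on
the fibers of $\overline\A_M$. The Kodaira--Spencer map gives
$\Sym^2\E\simeq\Omega^1(\log\Delta)$.
The variety $\overline X_{g,r}$ and its line bundle $\omega$ are the
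special fiber of a smooth projective toroidal compactification over the
Witt ring $W(k)$. By Koecher's principle
\cite[Theorem~2.3]{LanKoecher}, in all these cases a section of
$\omega^w$ on the open part of a fiber extends to its compactification.
We call such a section a \textit{form of weight $w$}.

Put
$\nu_M=|\Sp_{2g}(\Z/M\Z)|\cdot2^{-g}\prod_{j=1}^g|\zeta(1-2j)|$.
The Hirzebruch--Mumford proportionality theorem \cite{Mumford},
\cite[Section~1]{vdG} states that each Chern number of $\E$ on a fiber
of $\overline\A_M$ is $\nu_M$ times the same Chern number of $S^\vee$ on
$\LG$. The tangent bundle of $\LG$ is $\Sym^2S^\vee$. For $m\ge0$, the
Borel--Weil--Bott theorem and Weyl's dimension formula give
\begin{equation}\label{eq:weyl}
 h_g(m):=\chi\bigl(\LG_\CC,(\det S^\vee)^m\bigr)
 =\prod_{1\le i\le j\le g}\frac{2m+i+j}{i+j}.
\end{equation}
The leading coefficient is $\kappa_g$, so $c_1(S^\vee)^d=d!\,\kappa_g$.
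Let $n_M$ be the number of superspecial points of $(\A_M)_{\kb}$, where
$p\nmid M$. Proportionality and Ekedahl's mass formula \cite{Ekedahl},
\cite[Section~2]{vdGH} read
\begin{equation}\label{eq:mass}
 \lambda^d=d!\,\kappa_g\,\nu_M,\qquad n_M=Q_g(p)\,\nu_M.
\end{equation}

\subsection{The congruence tower}\label{subsec:tower}

The cover $X_{g,r}\to(\A_N)_k$ is finite \'etale of degree
$e_r=|\LG(\Z/\ell^r\Z)|$. Hence
\begin{equation}\label{eq:length}
 n_{g,r}=e_rQ_g(p)\nu_N\longrightarrow\infty.
\end{equation}
For $M=3N\ell^r$ and compatible roots of unity,
$(\A_M)_{\kb}\to(X_{g,r})_{\kb}$ is finite, \'etale, and surjective.
The pullback of a nonzero form is nonzero and vanishes at the same
proportion of the superspecial points. It therefore suffices to count
zeros on $(\A_M)_{\kb}$.

For completeness, we include the known rationality statement
\cite[Proposition~2.1]{Maeda}.

\begin{lemma}\label{lem:field}
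Every geometric superspecial point of $X_{g,r}$ is $k$-rational.
\end{lemma}
\begin{proof}
Choose $c=\pm p^a$ with $c\equiv1\pmod N$. There is a supersingular
elliptic curve $E$ over $k$ with Frobenius endomorphism $[c]$
\cite[Theorem~4.1]{Waterhouse}. Since $g\ge2$, every superspecial
abelian variety of dimension $g$ over $\kb$ is isomorphic to
$E^g_{\kb}$ \cite[Theorem~3.5]{Shioda}. The endomorphism $[c]$ commutes
with every polarization, fixes the $N$-torsion, and preserves every
subgroup of the $\ell^r$-torsion. All these data descend to $k$.
\end{proof}

\section{The estimate for the minimum distance}\label{sec:distance}

We first record a form of B\'ezout's inequality, and then construct the
equations to which it is applied.

\begin{lemma}\label{lem:bezout}
Let $L$ be a nef line bundle on an integral projective variety of
dimension $d\ge1$ over an algebraically closed field. Let $T$ be a set
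of isolated points of the common zero locus of sections $s_i$ of $L^u$,
where $u\ge1$. If a nonzero section $f$ of $L^w$ vanishes on $T$, then
$|T|\le wu^{d-1}c_1(L)^d$.
\end{lemma}
\begin{proof}
For $t=d-1,\ldots,0$, we construct an effective $t$-cycle $Z_t$ whose
support contains $T$ and which satisfies
$c_1(L)^t\cdot Z_t\le wu^{d-1-t}c_1(L)^d$. The case $t=0$ is the lemma.

Take $Z_{d-1}=\operatorname{div}(f)$. Given $Z_t$ with $t\ge1$, discard
the components that miss $T$. This does not increase the degree,
because $L$ is nef. Each remaining component $W$ has positive dimension
and contains an isolated common zero of the $s_i$, so some $s_i|_W$ is
nonzero. Its divisor contains $W\cap T$ and has degree
$u\,c_1(L)^t\cdot W$. Replacing each $W$ by such a divisor gives
$Z_{t-1}$.
\end{proof}

\begin{proposition}\label{prop:zeros}
There is a constant $B_g\ge1$, depending only on $g$, such that a
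nonzero element of $M_{g,r,w}$ vanishes at a proportion at most
$B_gw/(p-1)$ of the superspecial points.
\end{proposition}
\begin{proof}
Since $\omega$ is ample on the noetherian scheme $\A_3$ over
$\Z[1/3,\zeta_3]$, there is an integer $b\ge1$ such that
$\E\otimes\omega^b$ and $\E^\vee\otimes\omega^b$ are generated by
finitely many global sections $\sigma_i$ and $\tau_j$, respectively.
The integer $b$ depends only on $g$.

Pull these sections back to $(\A_M)_{\kb}$, where $M=3N\ell^r$.
There the sections $\tau_j^{(p)}$ generate
$(\E^{(p)})^\vee\otimes\omega^{pb}$. Verschiebung induces an
$\OO$-linear map $V:\E\to\E^{(p)}$, and we obtain forms
\[
 s_{ij}=\bigl\langle V\sigma_i,\tau_j^{(p)}\bigr\rangle
 \quad\text{of weight }b(p+1).
\]
They all vanish at a point $A$ of $(\A_M)_{\kb}$ exactly when $V$ is
zero on $H^0(A,\Omega_A^1)$, that is, when $A$ has $a$-number $g$.
By \cite[Theorem~2]{Oort}, this holds if and only if $A$ is
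superspecial. The superspecial points are finite in number, so they are
isolated common zeros of the $s_{ij}$ on $(\overline\A_M)_{\kb}$.

By Lemma~\ref{lem:bezout} and \eqref{eq:mass}, the proportion of them at
which a nonzero form of weight $w$ vanishes is at most
\[
 \frac{w\,(b(p+1))^{d-1}\lambda^d}{n_M}
 =d!\,\kappa_g\,\frac{w\,(b(p+1))^{d-1}}{Q_g(p)}.
\]
Since $p+1\le2(p-1)$ and $Q_g(p)\ge(p-1)^d$, we may take
$B_g=d!\,\kappa_g(2b)^{d-1}$.
\end{proof}

\section{Dimensions and asymptotic goodness}\label{sec:growth}

It remains to prove the following estimate, which needs no lower bound
on $p$ in terms of $w$.

\begin{theorem}\label{thm:growth}
For $w\ge g+1$, one has
$\liminf_{r\to\infty}\dim_kM_{g,r,w}/n_{g,r}\ge R_{g,w}(p)$.
\end{theorem}

We work over $\CC$. Let $\Gamma\subset\Sp_{2g}(\Z)$ be the principal
congruence subgroup of level $N$, which is the fundamental group of
$\A_N(\CC)$. Let $\Gamma_r\subset\Gamma$ be the stabilizer of the
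standard Lagrangian modulo $\ell^r$, and let $U_r\to(\A_N)_\CC$ be the
corresponding cover. It is the complex counterpart of $X_{g,r}$.

\begin{lemma}\label{lem:fixed}
Each $\gamma\in\Gamma\setminus\{1\}$ has $o(e_r)$ fixed points on
$\Gamma/\Gamma_r=\LG(\Z/\ell^r\Z)$.
\end{lemma}
\begin{proof}
The proportion of fixed points is the measure of
$\{x\in\LG(\Z_\ell):\gamma x\equiv x\bmod\ell^r\}$ for the invariant
probability measure. These sets decrease to the fixed locus of $\gamma$.
Since $N\ge3$, we have $\gamma\ne\pm1$. The fixed locus is thus a proper
closed subvariety of the irreducible variety $\LG$, and has measure zero.
\end{proof}

\subsection{The contribution of the boundary}

Put $X=(\overline\A_N)_\CC$, with boundary components $\Delta_i$.
Let $\pi:Y_r\to X$ be the normalization of $X$ in
$(\A_{N\ell^r})_\CC$. Its Galois group is $\Sp_{2g}(\Z/\ell^r\Z)$, and we
denote the image of $\Gamma_r$ in this group by $P_r$.

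We recall the local form of $\pi$. Let $\Delta_i=\{t_i=0\}$, $i\in I$, be
the boundary components through a point $x\in X$.
By the construction of smooth toroidal compactifications
\cite[Chapter~III]{AMRT}, the loops $\gamma_i\in\Gamma$ around them are
part of a basis of a lattice of unipotent elements. Up to conjugation in
$\Sp_{2g}(\Z)$, this lattice consists of the translations by $N$ times
the integral symmetric matrices supported in a fixed diagonal block.
At level $N\ell^r$, the lattice is multiplied by $\ell^r$.
Hence each connected component of $\pi^{-1}$ of a small polydisc about
$x$ is obtained by adjoining the roots $z_i=t_i^{1/\ell^r}$, $i\in I$.
In particular, $Y_r$ is smooth and projective, and
\[
 \VV_r=(\pi_*\OO_{Y_r})^{P_r}
\]
is a vector bundle of rank $e_r$ on $X$.

\begin{lemma}\label{lem:chern}
In $H^*(X,\CC)$, one has
$\displaystyle\lim_{r\to\infty}\frac{\ch(\VV_r)}{e_r}
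 =\prod_i\frac{1-\exp(-\Delta_i)}{\Delta_i}$.
\end{lemma}
\begin{proof}
Differentiation of functions on $Y_r$ defines a flat logarithmic
connection on $\VV_r$. Let $\rho_i$ be its residue along $\Delta_i$.
The residue formula \cite[Theorem~3]{Ohtsuki}, \cite[Corollary~B.3]{EV}
for a logarithmic connection states that
\begin{equation}\label{eq:residue}
 \ch(\VV_r)=\sum_{\alpha}\tr\Bigl(\prod_i\rho_i^{\alpha_i}\Bigr)
 \prod_i\frac{(-\Delta_i)^{\alpha_i}}{\alpha_i!}.
\end{equation}
Here $\alpha$ runs over the multi-indices with $|\alpha|\le d$. Each
term is to be read as a sum over the connected components of
$\bigcap_{\alpha_i>0}\Delta_i$, on which the trace is constant.

We compute the traces at a point $x$ as above. The monomials
$\prod_iz_i^{\beta_i}$ with $0\le\beta_i<\ell^r$, taken on all the local
components of $Y_r$, form a frame of $\pi_*\OO_{Y_r}$ whose complex span
is $P_r$-stable. The logarithmic derivative of such a monomial is
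$\sum_i(\beta_i/\ell^r)\,\mathrm dt_i/t_i$. In a frame of invariants,
the connection on $\VV_r$ is therefore
$\mathrm d+\sum_i\rho_i\,\mathrm dt_i/t_i$, where the $\rho_i$ are
constant and simultaneously diagonalizable, with eigenvalues in $[0,1)$.

On the other hand, flat sections of $\VV_r$ away from the boundary are
locally constant functions on $U_r$. The monodromy is thus the
permutation representation on $\Gamma/\Gamma_r$, and for
$(c_i)\in\Z^I$ we get
\[
 \tr\exp\Bigl(-2\pi\sqrt{-1}\sum_ic_i\rho_i\Bigr)
 =\#\Bigl\{\text{fixed points of }\prod_i\gamma_i^{c_i}
   \text{ on }\Gamma/\Gamma_r\Bigr\}.
\]
If $(c_i)\ne0$, then $\prod_i\gamma_i^{c_i}\ne1$, and this number is
$o(e_r)$ by Lemma~\ref{lem:fixed}. By Weyl's criterion, the $e_r$ joint
eigenvalues of the $\rho_i$ become equidistributed in $[0,1)^I$. Hence
$e_r^{-1}\tr\prod_i\rho_i^{\alpha_i}\to\prod_i(\alpha_i+1)^{-1}$.
Substitution in \eqref{eq:residue} proves the lemma.
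\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Put $m=w-g-1\ge0$ and
\[
 H^i_r=H^i(X,\VV_r\otimes\omega^{-m})=H^i(Y_r,\pi^*\omega^{-m})^{P_r}.
\]
The exact sequence
$0\to\Omega_X^1\to\Sym^2\E\to\bigoplus_i\OO_{\Delta_i}\to0$ gives
\[
 \td(X)=\td(\Sym^2\E^\vee)\prod_i\frac{\Delta_i}{1-\exp(-\Delta_i)}.
\]
The product is the inverse of the limit in Lemma~\ref{lem:chern}.
Riemann--Roch on $X$ therefore yields
\begin{equation}\label{eq:euler}
 \lim_{r\to\infty}\frac1{e_r}\sum_{i=0}^d(-1)^i\dim H_r^i
 =\int_X\exp(-m\lambda)\td(\Sym^2\E^\vee)
 =(-1)^d\nu_Nh_g(m).
\end{equation}
For the last equality, proportionality replaces $\E^\vee$ by $S$.
Replacing $S$ by $S^\vee$ then introduces the sign $(-1)^d$ and gives the
Riemann--Roch expression for \eqref{eq:weyl}.

We claim that $\dim H_r^i=o(e_r)$ for $i<d$. If $m>0$, then
$\pi^*\omega^m$ is nef and big, and $H^i_r=0$ by Kawamata--Viehweg
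vanishing \cite[Theorem~4.3.1]{Lazarsfeld}.
If $m=0$, Hodge symmetry gives
$\dim H^i_r=\dim H^0(Y_r,\Omega^i)^{P_r}$. Holomorphic forms on $Y_r$
inject into the cohomology of the complement of the boundary
\cite[Corollaire~3.2.13(ii)]{Deligne}, so $\dim H^i_r$ is at most the
Betti number $b_i(U_r)$.
Now $\A_N(\CC)$ is a classifying space for $\Gamma$ with the homotopy
type of a finite complex. For a decreasing sequence of subgroups of
finite index with the property in Lemma~\ref{lem:fixed}, Farber's
approximation theorem \cite[Theorem~0.3]{Farber} states that
$b_i(U_r)/e_r$ tends to the $i$th $L^2$-Betti number of $\Gamma$.
The $L^2$-Betti numbers of a lattice in $\Sp_{2g}(\mathbb R)$ vanish
outside the middle degree $d$; see \cite{Borel} and, for the passage to
noncompact quotients, \cite[Th\'eor\`eme~6.3]{Gaboriau}.
This proves the claim.

It follows from \eqref{eq:euler} that $\dim H^d_r/e_r\to\nu_Nh_g(m)$.
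The Serre dual of $H^d_r$ is
$H^0(Y_r,\Omega^d\otimes\pi^*\omega^m)^{P_r}$. It embeds in
$H^0(U_r,\omega^w)$, since $\Omega^d\simeq\omega^{g+1}$ on $U_r$.
Koecher's principle and semicontinuity over $W(k)$ now give
$\dim_kM_{g,r,w}\ge\dim H_r^d$. By \eqref{eq:length}, the lower limit in
the theorem is at least $h_g(m)/Q_g(p)$. This equals $R_{g,w}(p)$, as one
sees by replacing $(i,j)$ with $(g+1-j,g+1-i)$ in \eqref{eq:weyl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $p>B_gw+1$, the proportion in Proposition~\ref{prop:zeros} is less
than one. This gives injectivity and \eqref{eq:distance}. Thus
$\dim_kC_{g,r,w}=\dim_kM_{g,r,w}$, and Theorem~\ref{thm:growth} gives
\eqref{eq:rate}. The lengths tend to infinity by \eqref{eq:length}.
\end{proof}

\section{Explicit bounds}\label{sec:explicit}

We now prove Theorem~\ref{thm:explicit}. In this section all schemes are
over $\kb$, and forms are taken on $\A_M$ with $M=3N\ell^r$.
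We need one further result. Let $E$ be an ordinary elliptic curve and
$\mu_0$ the product polarization of $E^g$. The principally polarized
abelian varieties $(A,\mu)$ admitting an isogeny $\varphi:E^g\to A$ with
$\varphi^*\mu=c\mu_0$ for some $c$ prime to $p$ are Zariski dense in
their moduli space. This special case of Chai's theorem on ordinary
Hecke orbits is due to Larsen; see \cite{Chai}.

For a power $q$ of $p$ and a closed point $x$, let $\mathfrak m_x^{[q]}$
be the ideal generated by the $q$th powers of the elements of the
maximal ideal $\mathfrak m_x$. On $\A_M$ it has colength $q^d$.

\begin{lemma}\label{lem:frobenius}
Let $F$ be a form of weight $u$, where $0\le u<q(p-1)$. If the germ of
$F$ lies in $\mathfrak m_x^{[q]}\omega^u$ at every superspecial point
$x$, then $F=0$.
\end{lemma}
\begin{proof}
Suppose $F\ne0$. Choose $(A,\mu)$, $\varphi$, and $c$ as above, and a
level $M$ structure on $A$, such that $F$ is nonzero at the resulting
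point. Let $Y$ be the modular curve of full symplectic level $cM$, with
smooth compactification $\overline Y$ and Hodge bundle $\omega_1$.
Let $\mathcal B\to Y^g$ be the product of the universal elliptic curves.
The group $\mathcal B[cM]$ and its Weil pairing are constant.
Hence the maximal isotropic subgroup $\ker\varphi\subset E^g[c]$ extends
to a subgroup $K\subset\mathcal B[c]$, and $c\mu_0$ descends to a
principal polarization of $\mathcal B/K$. The $M$-torsion of
$\mathcal B/K$ is a subquotient of $\mathcal B[cM]$, so the level
structure of $A$ extends as well. We obtain a morphism
$\iota:Y^g\to\A_M$ with $\iota^*F\ne0$.

The isogeny $\mathcal B\to\mathcal B/K$ is a factor of $[c]$, so it
identifies $\iota^*\omega$ with $\omega_1^{\boxtimes g}$.
This identification extends over the generic point of each boundary
divisor of $\overline Y^g$. Indeed, $\iota$ extends there to a map into
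$\overline\A_M$ by properness, and both factors of $[c]$ extend to the
semi-abelian schemes \cite[Proposition~I.2.7]{FC}.
Thus $\iota^*F$ has no poles, and the K\"unneth formula gives
\[
 0\ne\iota^*F\in H^0(\overline Y,\omega_1^u)^{\otimes g}.
\]

The reduced supersingular divisor $\Sigma\subset\overline Y$ has degree
$(p-1)\deg\omega_1$, by the mass formula in genus one.
Since $u<q(p-1)$, restriction of $H^0(\overline Y,\omega_1^u)$ to the
subscheme $q\Sigma$ is injective. So is its $g$th tensor power, which is
restriction to $(q\Sigma)^g$. At a point $y\in\Sigma^g$, this subscheme
has ideal $\mathfrak m_y^{[q]}$. The point $\iota(y)$ is superspecial,
because an isogeny of degree prime to $p$ preserves the $a$-number.
The hypothesis therefore shows that $\iota^*F$ vanishes on
$(q\Sigma)^g$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $f$ be a nonzero form of weight $w<p-1$, and let $T$ be the set of
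superspecial points at which it does not vanish. Put $u=q(p-1-w)-1$.
Suppose that a form $h$ of weight $u$ lies in
$\mathfrak m_x^{[q]}\omega^u$ for every $x\in T$. Then $f^qh$ has weight
$q(p-1)-1$ and satisfies the hypothesis of Lemma~\ref{lem:frobenius}.
Hence $f^qh=0$, and so $h=0$. Counting the linear conditions on $h$, we
obtain
\[
 q^d\,|T|\ge\dim H^0(\overline\A_M,\omega^u)
 =\frac{\lambda^d}{d!}\,u^d+O(u^{d-1}),
\]
where the equality is asymptotic Riemann--Roch for a nef line bundle
\cite[Theorem~VI.2.15]{Kollar}. Let $q\to\infty$ with the level fixed.
By \eqref{eq:mass},
\[
 \frac{|T|}{n_M}\ge\kappa_g\,\frac{(p-1-w)^d}{Q_g(p)}>0.
\]
In view of Section~\ref{subsec:tower}, this proves injectivity and the
distance bound. The remaining assertions follow from
Theorem~\ref{thm:growth}.
\end{proof}

\section{Further questions}

We have not computed the integer $b$ in the proof of
Proposition~\ref{prop:zeros}, and the resulting constant $B_g$ grows
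rapidly with $g$. In genus two, the bound of \cite{Maeda} is close to
$1-w/p$ for large $p$. It would be interesting to know whether
\eqref{eq:distance} holds with a constant independent of the genus.
Theorem~\ref{thm:growth} counts only forms that lift to characteristic
zero, and we do not know whether equality always holds in
\eqref{eq:rate}.

\end{document}
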